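\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Cd}{\tilde{\mathsf{C}}}
\newcommand{\imp}{\supset}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{The Limits of Nested Sequents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that several standard modal logics have no analytic proof
system in a given sequent formalism. We assume only that rules are sound
under substitution, and that the number of their premises and the
nesting of Boolean connectives in them are bounded. There may be
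infinitely many rules, with arbitrary conditions on the shape of
sequents.

The first part separates ordinary sequents, hypersequents, nested
sequents and labelled sequents. In particular, the logic $\sf K.2$ of
confluent frames has no nested system, even with analytic cut, and
neither does a certain multimodal logic with three primitive axioms. So
nested sequents do not reach all logics captured by the display calculus.

The second part shows that the logic of common knowledge has no finitary
analytic system in any of these four formalisms. This holds over $\sf K$
and over $\sf S5$, and it carries over to $\sf LTL$, $\sf CTL$,
$\sf PDL$ and the modal $\mu$-calculus.
\end{abstract}

\section{Introduction}

\noindent\textbf{The problem of choosing a formalism.} When no cut-free
system can be found for a modal logic, the usual response is to give
sequents more structure. This has led to hypersequents \cite{Avr96},
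nested sequents \cite{Kas94,Pog09,Bru10}, the display calculus
\cite{Bel82} and labelled sequents \cite{Neg05}; see \cite{Lyo23} for a
survey. Each extension is motivated by a logic which has resisted the
simpler formalisms. But the failure to find a system does not show that
there is none. Here we give a method for proving that there is none.

\head{Two open problems.} Br\"unnler \cite{Bru10} develops nested
sequents with the aim of matching the expressiveness of display and
labelled systems while keeping a literal subformula property. He treats
the modal cube and common knowledge, and leaves two problems which we
take up. The first is to extend the approach to the logics given by
\emph{primitive} axioms, which have display calculi by a theorem of
Kracht \cite{Kra96}. Deep nested systems are known for path axioms
\cite{GPT11}. For Geach axioms such as confluence, Fitting \cite{Fit15}
added indices to nested sequents. Plain nested sequents are regarded as
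insufficient here \cite{Ram17}, but we know of no proof.

The second problem is to find finitary cut-free systems for modal
fixpoint logics without the context-dependent rules of
\cite{Gai07,BL08}. Alberucci and J\"ager \cite{AJ05} showed that one
natural system for common knowledge is incomplete without cut. For the
$\mu$-calculus, a solution was proposed in \cite{AL17}, and Kloibhofer
\cite{Klo23} reopened the question by refuting a step of its
completeness proof. These results concern individual systems.

\head{Earlier negative results.} General limits are known for particular
formats of rules. Kracht \cite{Kra96} and Ciabattoni, Galatos and Terui
\cite{CGT08} determine the reach of structural rules. Lellmann and
Pattinson \cite{LP13} exclude sequent systems for $\sf S5$ made of rules
with context restrictions and admitting the standard cut-elimination
argument, and Lellmann \cite{Lel16} studies such rules for hypersequents.
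Iemhoff \cite{Iem19} and Akbar Tabatabai and Jalali \cite{ATJ25} show
that ordinary sequent rules of certain forms yield interpolation, so
logics without interpolation have no such systems. Studer \cite{Stu09}
shows that interpolation fails for common knowledge. We assume neither
one of these formats nor a cut-elimination procedure, and we do not use
interpolation.

\head{The results.} A rule has \emph{degree} $k$ if it has at most $k$
premises and conjunctions and disjunctions in it are nested at most $k$
deep. The usual systems given by finitely many schemata have bounded
degree, and so do systems with propagation rules. For each of the last
two columns of the following table we prove, for every $k$, that
\emph{all sound rules of degree $k$ together} fail to prove some valid
ordinary sequent.

\begin{center}
\begin{tabular}{llll}
logic & cut-free system & no system of bounded & formulas allowed\\
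      & exists with     & degree with          & in proofs\\\hline
$\sf S5$ & hypersequents & ordinary sequents & subformulas\\
$\sf KB$ & nested sequents & hypersequents & subformulas\\
$\sf K.2$, $\sf P$ & labelled sequents & nested sequents & also their negations\\
common & infinitary rules & labelled sequents & also all formulas built\\
knowledge & & & from arguments of $\C$
\end{tabular}
\end{center}

\noindent Here $\sf P$ is a logic with three modalities and three
primitive axioms, and $\C$ is the common knowledge modality. For
analytic systems of bounded degree, the third row answers the first
problem negatively and the fourth row the second.

\head{The method.} We write down a sequent whose validity depends on $n$
constraints, each buried too deeply for a rule to see. Any inference
therefore stays sound when one constraint is switched off. We then prove
a gap: over suitable classes of models, a sequent depends either on at
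most three of the constraints or on all of them. An inference with few
premises cannot cross this gap. The counting is modelled on the width
lower bounds for resolution of Ben-Sasson and Wigderson \cite{BW01}, and
the classes of models are projective in the sense of Ghilardi
\cite{Ghi00}.

\head{The plan.} Section~\ref{s:method} defines proofs of bounded degree
and gives the counting argument. Section~\ref{s:normal} separates the
formalisms and Section~\ref{s:ck} treats common knowledge. These two
sections can be read independently.

\section{Proofs of Bounded Degree}\label{s:method}

\subsection{The Sequent Systems}

\noindent\textbf{Formulas.} There are $h\geq1$ agents. \emph{Formulas}
are built from $\top$, $\bot$, propositions $p$ and their negations
$\bar p$ by $\wedge$, $\vee$, $\Box_a$ and $\Diamond_a$, where $a$ is an
agent. We omit $a$ if $h=1$. The negation $\bar A$ is given by the De
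Morgan laws and $A\imp B$ abbreviates $\bar A\vee B$. A
\emph{substitution} $\sigma$ replaces $p$ by $\sigma(p)$ and $\bar p$ by
$\overline{\sigma(p)}$. The \emph{Boolean depth} of a formula is the
largest number of binary connectives on a branch of its syntax tree.

\head{Sequents.} A \emph{(labelled) sequent} consists of a finite
nonempty set of labels, a set of arrows $x\to_a y$ between them, and a
finite multiset of labelled formulas $x:A$. It is \emph{nested} if the
arrows form a tree directed away from its root, and \emph{ordinary} if it
has one label and no arrows. As in \cite{Bru10}, hypersequents are read as
nested sequents of depth one. We say that a sequent \emph{asserts} $A$
at $x$ if it contains $x:\bar A$.

\head{Validity.} A class of Kripke frames is always fixed, and a
\emph{model} is a model on such a frame. A \emph{countermodel} for a
sequent is a model with a map from labels to states which preserves
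arrows and makes all assertions true. A sequent is \emph{valid in} a
class of models if it has no countermodel in that class, and
\emph{valid} if it has none at all. A nested sequent is valid exactly if
its corresponding formula in the sense of \cite{Bru10} is. So for nested
sequents validity depends only on the logic.

\begin{definition}[sound rule, degree]
A \emph{rule} is a finite list of sequents, its premises, together with a
sequent, its conclusion. An \emph{instance} is obtained by applying one
substitution to all of them. The rule is \emph{sound} if each instance
with valid premises has a valid conclusion. It has \emph{degree $k$} if
it has at most $k$ premises and its formulas have Boolean depth at most
$k$. A \emph{proof of degree $k$} is a finite tree of sequents in which
each node, with its children as premises, is an instance of a sound rule
of degree $k$.
\end{definition}

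\begin{definition}[analytic proof]
A proof is \emph{strictly analytic} if each formula in it is a subformula
of the endsequent. It is \emph{analytic} if each formula in it is such a
subformula or the negation of one. It is \emph{nested} or
\emph{ordinary} if all its sequents are.
\end{definition}

\begin{remark}[what is covered]
Consider a sound rule schema with a fixed list of premises and with
variables for formulas, multisets, sequents and sequent contexts.
Multiset variables may be negated or carry modalities, as in
$\Diamond\Gamma$. Each application of it arises in two steps: we first
fill the multiset, sequent and context variables with structures of fresh
propositions, and then substitute formulas. The first step gives a sound
rule whose degree depends only on the schema. So a system of finitely
many such schemata has bounded degree. Conditions on the arrows, such as
freshness of a label or existence of a path, do not affect this. The
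systems for the cube in \cite{Bru10} have degree two, and so does cut.
Analytic proofs may thus use analytic cut. Two-sided systems are covered
by passing to negation normal form. Rules need only be admissible, not
derivable.
\end{remark}

\begin{remark}[both bounds are needed]
Without the bound on Boolean depth, each valid sequent is a sound rule
with no premises. Without the bound on premises, each valid ordinary
sequent still has an analytic proof. Name each of its subformulas by a
proposition, and take the rule which infers the sequent of names from the
implications defining the names. It is sound and has Boolean depth one,
and the premises of the required instance are identities $B,\bar B$.
\end{remark}

\subsection{The Counting Lemma}

From now on $k\geq1$ is fixed.

\begin{definition}[padding, variant]
Let $K$ be a compound formula. Its \emph{padding} $\hat K$ is the
conjunction of $2^{k+1}$ copies of $K$, bracketed as a balanced tree. A
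\emph{variant} of a sequent for $K\mapsto K'$ is obtained by replacing
some occurrences of $K$ by $K'$ and some of $\bar K$ by $\overline{K'}$,
including all occurrences in the scope of more than $k$ binary
connectives. In particular, all copies inside a padding are replaced.
\end{definition}

\begin{lemma}[Padding]\label{l:pad}
For each instance of a rule of degree $k$ there is an instance of the
same rule whose premises and conclusion are variants, for $K\mapsto K'$,
of the given ones.
\end{lemma}
\begin{proof}
Let the instance be given by $\sigma$. Obtain $\sigma'(p)$ by replacing
all occurrences of $K$ and $\bar K$ in $\sigma(p)$. These occurrences are
disjoint, and the replacement commutes with negation. For a formula $B$
of the rule, $\sigma'B$ is $\sigma B$ with those occurrences replaced
that lie inside a substituted formula. Every other occurrence has its
main connective in $B$, so it is in the scope of at most $k$ binary
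connectives.
\end{proof}

For a model $\M$ and a substitution $\pi$, let $\M^\pi$ be the model on
the same frame in which $p$ holds where $\pi(p)$ holds in $\M$. A class
$\G$ of models is \emph{projective} if there is a $\pi$ such that
$\M^\pi\in\G$ for all $\M$, and $\M^\pi=\M$ for all $\M\in\G$.

\begin{lemma}[Projective classes]\label{l:proj}
Each instance of a sound rule preserves validity in a projective class.
\end{lemma}
\begin{proof}
A sequent $\Delta$ is valid in the class exactly if $\pi\Delta$ is valid.
Applying $\pi$ to an instance gives another instance.
\end{proof}

Now suppose we are given compound formulas $K_1,\dots,K_n$ and, for each
index $j\leq n$, projective classes
$\G_{j,0}\supseteq\G_{j,1}\supseteq\cdots$. A \emph{$j$-variant} is a
variant for $K_j\mapsto\top$. The index $j$ \emph{refutes} $\Delta$ if
for each $d$ some $j$-variant of $\Delta$ has a countermodel in
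$\G_{j,d}$. It \emph{strongly refutes} $\Delta$ if for each $d$ every
$j$-variant has one.

\begin{lemma}[Counting]\label{l:count}
Let $n>kb$. Let $\mathcal S$ be a set of sequents such that each member
which is refuted by more than $b$ indices is strongly refuted by all
indices. Then a sequent which is refuted by all indices has no proof of
degree $k$ consisting of sequents from $\mathcal S$.
\end{lemma}
\begin{proof}
In such a proof, take a topmost sequent $\Delta$ which is refuted by more
than $b$ indices. It has at most $k$ premises, each refuted by at most
$b$ indices, so some $j$ refutes none of them. For large $d$, all
$j$-variants of all premises are then valid in $\G_{j,d}$. By
Lemma~\ref{l:pad} (Padding) and Lemma~\ref{l:proj} (Projective classes),
so is some $j$-variant of $\Delta$. But $j$ strongly refutes $\Delta$.
\end{proof}

\head{Constraints and cores.} In our applications $K_i$ is a conjunction
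of \emph{clauses}. An \emph{$i$-constraint} is a conjunction of clauses
of $K_i$, possibly with repetitions, or $\hat K_i$ preceded by boxes. For
$j\neq i$, the $i$-constraints will contain neither $K_j$ nor $\bar K_j$
and will hold everywhere in the models of $\G_{j,d}$. So a sequent which
is refuted by two indices does not assert the negation of a constraint.
Its \emph{core} is obtained by deleting the assertions of constraints.

A countermodel in $\G_{l,d}$ is \emph{clean} if $K_l$ holds at all
labels. A clean countermodel makes all $l$-variants of the deleted
assertions true, because each copy of $K_l$ under a box has become
$\top$.

\section{Limits for Normal Modal Logics}\label{s:normal}

We begin with two short arguments which need only padding. We then turn
to nested sequents, first for a logic where the gap is easy to see and
then for confluence.

\subsection{Ordinary Sequents and Hypersequents}

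\begin{theorem}[No ordinary system for $\sf S5$]\label{t:s5}
For each $k$ there is an ordinary sequent which is valid for $\sf S5$ and
has no strictly analytic ordinary proof of degree $k$.
\end{theorem}
\begin{proof}
Let $K=\Diamond\bar p$. The sequent $p,\Box\hat K$ is valid by symmetry.
Call a sequent of its subformulas \emph{easy} if it contains $p$ and some
formula other than $p$ and $\Box\hat K$. We consider variants for
$K\mapsto\bar p$. Those of an easy sequent are valid by reflexivity. If a
sequent lacks $p$, then its variants fail where $p$ holds everywhere. If
it contains only $p$ and $\Box\hat K$, then its variants imply
$p\vee\Box\bar p$ and are invalid. By Lemma~\ref{l:pad} (Padding), an
inference with easy premises thus has an easy conclusion. So only easy
sequents occur in a proof, and $p,\Box\hat K$ is not easy.
\end{proof}

\begin{theorem}[No hypersequent system for $\sf KB$]\label{t:kb}
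For all $k$ and $d$ there is an ordinary sequent which is valid on
symmetric frames and has no strictly analytic proof of degree $k$
consisting of nested sequents of depth at most $d$.
\end{theorem}
\begin{proof}
Let $m=2d+1$, $K=\Diamond^{m+2}\bar p$ and $K'=\Diamond^m\bar p$. The
sequent $p,\Box^{m+2}\hat K$ is valid. Call a sequent $\Delta$ of its
subformulas \emph{easy} if the sequent $\Delta'$, obtained by replacing
every $K$ by $K'$, is valid. The endsequent is not easy: take a symmetric
path of length $m+2$ with $p$ false only at one end. Since $K'$ implies
$K$, all variants of easy sequents for $K\mapsto K'$ are valid. As before
it remains to show that all variants of $\Delta$ are invalid if $\Delta$
has depth at most $d$ and is not easy.

Take a countermodel for $\Delta'$. Attach to each label in the tree of
$\Delta$ the unravelling of the model at that label, and make all arrows
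symmetric. This is a countermodel for $\Delta'$ on an undirected tree.
Now make $p$ true everywhere except at those $x$ with $x:p$ in $\Delta$.
All formulas other than $p$ are monotone in $\bar p$, so they stay false.
Two labels are at distance at most $2d$, so if a walk of length $m+2$
joins them then so does a walk of length $m$. Thus $K$ and $K'$ agree at
labels. A variant of $\Delta$ differs from $\Delta'$ only at occurrences
of $K$ outside all modalities, so we have a countermodel for it.
\end{proof}

Strictness matters in both theorems, since $\sf S5$ and $\sf KB$ have
ordinary sequent systems with analytic cut \cite{Tak92}. The remaining
theorems allow analytic cut.

\subsection{Nested Sequents and Primitive Axioms}

The logic $\sf P$ has three agents and the following primitive axioms,
shown with their frame conditions. By Sahlqvist's theorem it is the logic
of these frames.
\[
\begin{array}{lll}
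\text{(P1)} & \Diamond_1p\imp\Diamond_2\Diamond_2p
 & x\to_1y \text{ implies } x\to_2z\to_2y \text{ for some } z\\
\text{(P2)} & \Diamond_2p\wedge\Diamond_2q\imp\Diamond_2(p\wedge\Diamond_3q)\quad
 & z\to_2y \text{ and } z\to_2w \text{ imply } y\to_3w\\
\text{(P3)} & \Diamond_1\Diamond_3p\imp\Diamond_1p
 & x\to_1y\to_3w \text{ implies } x\to_1w
\end{array}
\]

\head{The sequent.} Let $n=k+1$. For $i\leq n$ let $K_i$ be the single
clause $\bar s\vee\bar t_i$ and let
$D_i=\Diamond_2t_1\vee\dots\vee\Diamond_2t_i$, bracketed to the left. The
ordinary sequent $\Gamma_{\sf P}$ asserts
\[
\Diamond_1s,\quad \Box_1s,\quad \Box_2D_n,\quad
\Box_1\hat K_1,\ \dots,\ \Box_1\hat K_n\quad.
\]
It is valid. If these formulas hold at $x$, then there are $x\to_1y$ and
$x\to_2z\to_2y$, and $z\to_2w$ with some $t_i$ true at $w$. Then
$y\to_3w$ and so $x\to_1w$. Thus $s$, $t_i$ and $K_i$ all hold at $w$,
which is impossible.

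\head{The models.} Let $\G_j$ be the class of models in which $K_i$ holds
everywhere for all $i\neq j$, and put $\G_{j,d}=\G_j$. This class is
projective: substitute $t_i\wedge\bar s$ for $t_i$ when $i\neq j$.

\begin{lemma}[Gap for $\sf P$]\label{l:gapp}
Let $\Delta$ be a nested sequent of subformulas of $\Gamma_{\sf P}$ and
their negations. If two indices refute $\Delta$ then each index $l$
strongly refutes it.
\end{lemma}
\begin{proof}
The core is the same in all variants. It has countermodels $\M\in\G_j$
and $\M'\in\G_{j'}$ with $j\neq j'$, and we need a clean one in $\G_l$.
For each assertion of $\Diamond_1s$, $\Diamond_1\bar s$ or
$\Diamond_2\bar D_n$ we add a child label, for the respective agent,
which asserts the formula under the diamond. Both countermodels extend to
the new labels.

Say that a label $y$ \emph{belongs to} $x$ if the path from $x$ to $y$ is
one $1$-arrow followed by zero or more $3$-arrows. Since we have a tree,
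$y$ belongs to at most one label. We extend the tree as follows.
\begin{enumerate}
\item If $y$ belongs to $x$, add states $z_y,w_y$ and the arrows
$x\to_1y$, $x\to_1w_y$, $x\to_2z_y$, $z_y\to_2y$ and $z_y\to_2w_y$.
\item If $\Diamond_2t_i$ holds at the label $x$ in $\M$, add a state
$u_{x,i}$ with $x\to_2u_{x,i}\to_2u_{x,i}$.
\item Add the $3$-arrows required by (P2).
\end{enumerate}
Clearly (P1) and (P2) hold. A $1$-successor of $x$ is $y$ or $w_y$ for
some $y$ belonging to $x$, and its only $2$-predecessor is $z_y$. So each
of its $3$-successors is $y$, $w_y$ or a label belonging to $x$. This
gives (P3).

Let $s$ hold at a label $y$ if it is asserted there or if $y$ belongs to
a label asserting $\Box_1s$. Let $s$ hold at $w_y$ if it holds at $y$.
Let $t_i$ hold where it is asserted and at the states $u_{x,i}$, and let
$t_l$ also hold at the states $w_y$. Nothing else holds.

A proposition which holds at a label also holds there in both $\M$ and
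$\M'$. Each $K_i$ holds everywhere in one of these two models, so it
holds at our labels. At the new states only $K_l$ can fail. So our model
is in $\G_l$ and satisfies $K_l$ at the labels.

The same observation shows that assertions of $\bar s$, $\bar t_i$ and
$\Box_1\bar s$ are true. Those of $s$, $t_i$ and $\Box_1s$ are true by
construction. The formulas $\Diamond_2t_i$, and hence the $D_i$, have the
same values at labels as in $\M$. The three kinds of diamond assertions
treated at the start have their witnesses. Finally, an assertion of
$\Box_2D_n$ is true because $D_n$ also holds at all $z_y$ and all
$u_{x,i}$.
\end{proof}

\begin{theorem}[No nested system for $\sf P$]\label{t:p}
For each $k$ there is an ordinary sequent which is valid for $\sf P$ and
has no analytic nested proof of degree $k$.
\end{theorem}
\begin{proof}
Each $j$ refutes $\Gamma_{\sf P}$: take one state, with a loop for each
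agent, where just $s$ and $t_j$ hold. Apply Lemma~\ref{l:count}
(Counting) with $b=1$, using Lemma~\ref{l:gapp} (Gap for $\sf P$).
\end{proof}

\subsection{Nested Sequents and Confluence}

The logic $\sf K.2$ is $\sf K$ with the axiom
$\Diamond\Box p\imp\Box\Diamond p$. It is the logic of the
\emph{confluent} frames, in which any two successors of a state, equal or
not, have a common successor. In a tree this common successor can be
placed under only one of its two predecessors. We exploit this with a
pigeonhole principle.

\head{The sequent.} Let $n=2k+1$ and take the complete bipartite graph
with $2n+1$ vertices on each side. An \emph{arc} $(v,w)$ is an edge
directed from its \emph{tail} $v$ to its \emph{head} $w$. We use
propositions $p_v,g_v$ for each vertex and $e^i_{vw},r^i_{vw}$ for each
arc and each $i\leq n$. For each edge, with its ends $v,w$ in some fixed
order, let
\[
E^i_{vw}=e^i_{vw}\vee e^i_{wv},\qquad
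D^i_{vw}=E^1_{vw}\vee\dots\vee E^i_{vw},\qquad
L_{vw}=(\bar p_v\vee\bar p_w)\vee D^n_{vw}\quad,
\]
again bracketed to the left. For each arc let
$H^i_{vw}=\bar e^i_{vw}\vee\Box r^i_{vw}$. The clauses of $K_i$ are the
formulas $\bar r^i_{uw}\vee\bar r^i_{vw}$ for distinct arcs $(u,w)$ and
$(v,w)$. The ordinary sequent $\Gamma_{\sf K.2}$ asserts all formulas
\[
\Diamond\Box p_v,\qquad \Box\Box L_{vw},\qquad \Box\Box H^i_{vw},\qquad
\Box\Box\Box\hat K_i\quad.
\]

It is valid. In a countermodel the label has successors $x_v$ satisfying
$\Box p_v$. For each edge $\{v,w\}$ choose a common successor of $x_v$
and $x_w$. It satisfies some $e^i_{vw}$ or $e^i_{wv}$, which gives the
edge a head and an index $i$. There are $(2n+1)^2$ edges and only
$2n(2n+1)$ pairs of a head and an index, so two edges receive the same
head $w$ and the same $i$. Their chosen states are successors of $x_w$
and thus have a common successor. That state violates $K_i$.

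\head{The models.} A state has \emph{tag} $v$ if it satisfies $g_v$. Let
$\G_j$ be the class of models in which each state $z$ has the following
properties, and put $\G_{j,d}=\G_j$.
\begin{enumerate}
\item[(G1)] It satisfies $K_i$ for all $i\neq j$ and has at most one tag.
If it has no successor, then it satisfies none of our propositions.
\item[(G2)] If it satisfies $e^i_{vw}$, then each successor of $z$
\begin{enumerate}
\item[(a)] satisfies $r^i_{vw}$,
\item[(b)] has tag $v$ or $w$, where $w$ is allowed only if $i=j$ and $z$
satisfies $e^j_{wv}$, and
\item[(c)] satisfies no $r^{i'}_{uu'}$ with $i'\neq j$,
$u\notin\{v,w\}$ and $u'\in\{v,w\}$.
\end{enumerate}
\item[(G3)] It satisfies all $L_{vw}$.
\end{enumerate}
This class is projective. First make all our propositions false where
(G1) fails, then make all $e^i_{vw}$ false where (G2) fails, and then
make all $p_v$ false where (G3) fails. Each condition is expressed by a
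formula, so each step is a substitution. Each step establishes its
condition and preserves the earlier ones.

\begin{lemma}[Owners]\label{l:owner}
For each state $x$ of a model in $\G_j$ there is a vertex $o$, called an
\emph{owner} of $x$, with this property: if a successor $z$ of $x$
satisfies $e^i_{vw}$, then either $v=o$, or else $w=o$, $i=j$ and $z$
satisfies $e^j_{wv}$.
\end{lemma}
\begin{proof}
To each such pair of $z$ and $e^i_{vw}$ assign the set of tags allowed by
(G2b), which is $\{v\}$ or $\{v,w\}$. Any two of these sets meet, since
both contain the tag of a common successor. Our graph has no triangles,
so a family of pairwise intersecting vertices and edges has a common
vertex.
\end{proof}

\begin{lemma}[Gap for $\sf K.2$]\label{l:gapc}
Let $\Delta$ be a nested sequent of subformulas of $\Gamma_{\sf K.2}$ and
their negations. If three indices refute $\Delta$ then each index $l$
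strongly refutes it.
\end{lemma}
\begin{proof}
The core is the same in all variants. Let $j$ range over the three
indices, and let $\M_j\in\G_j$ with the map $f_j$ be a countermodel for
the core. We need a clean one in $\G_l$. The formulas $L_{vw}$ and
$H^i_{vw}$, with or without boxes in front, hold everywhere in all our
classes, so we may ignore them. The other asserted formulas are the
following \emph{positive} formulas and their negations:
\[
p_v,\quad p_v\wedge p_w,\quad \Box p_v,\quad \Diamond\Box p_v,\qquad
e^i_{vw},\quad E^i_{vw},\quad D^i_{vw},\qquad
r^i_{vw},\quad \Box r^i_{vw}\quad.
\]

If some $f_j$ maps the root to a state without successors, then there is
only one label, and by (G1) that state alone is a clean countermodel in
$\G_l$. Otherwise we pass to generated submodels, which are serial by
confluence. We give the sequent and each $\M_j$ a new root, without
formulas or true propositions, whose only successor is the old root. For
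each assertion of $\Diamond\Box p_v$ we add a child label which asserts
$\Box p_v$. The $\M_j$ are still countermodels in $\G_j$.

\emph{The frame.} We extend the tree in $\omega$ rounds. Each state gets
one new \emph{private} successor, and any two distinct successors of a
state get one new common successor. The resulting frame is confluent. A
state receives all its predecessors when it is created. So the only
predecessor of a label is its parent, and if a state has two predecessors
then these have a common predecessor. Each $f_j$ extends, round by round,
to a map from this frame to $\M_j$ which preserves arrows.

\emph{Choosing owners.} For a state $x$ let $o_j$ be an owner of
$f_j(x)$, by Lemma~\ref{l:owner} (Owners). Call $j$ \emph{unsuitable} for
$x$ if a child label of $x$ asserts some $e^i_{u\,o_j}$. In that case
$i=j$, and so both other owners are equal to $u$, which differs from
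$o_j$. Hence at most one index is unsuitable. Choose a suitable index
$j(x)$ and let $o(x)=o_{j(x)}$.

\emph{The valuation.} We define it in four steps.
\begin{enumerate}
\item The $p_v$ get the least valuation which makes the assertions of
$p_v$, $p_v\wedge p_w$ and $\Box p_v$ true. All $f_j$ preserve the $p_v$.

Say that $z$ \emph{needs} the edge $\{v,w\}$ if it satisfies
$p_v\wedge p_w$, or if it asserts a positive formula made of the
$e$-propositions of this edge. Then all $f_j(z)$ satisfy $D^n_{vw}$, so
the edge contains $o(x)$ for each predecessor $x$ of $z$.
\item Let $z$ need $\{v,w\}$. If $z$ is a label with parent $x$, where
say $v=o(x)$, then $z$ satisfies those $e^i_{vw}$ which hold at
$f_{j(x)}(z)$. If $z$ is not a label, then it satisfies $e^l_{vw}$ and
$e^l_{wv}$. No other $e$-propositions hold.
\item Say that $r^i_{vw}$ is \emph{demanded} at $t$ if it is asserted at
$t$ or if $\Box r^i_{vw}$ is asserted at a predecessor. It then holds at
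all $f_j(t)$. We let $r^i_{vw}$ hold at $t$ if it is demanded there or if
a predecessor satisfies $e^i_{vw}$.
\item If $t$ is neither the root nor a successor of the root, choose a
state $x$ which precedes all predecessors of $t$, and give $t$ the tag
$o(x)$.
\end{enumerate}
By the property of owners, if a label $z$ with parent $x$ needs an edge,
then the formulas $E^i$ of that edge have the same values at $z$ and at
$f_{j(x)}(z)$.

\textbf{Claim 1} \; The model is in $\G_l$, and $K_l$ holds at all
labels.

Condition (G3) follows from the last remark and from step 2, and (G2a)
from step 3. Let $z$ satisfy $e^i_{vw}$ and let $t$ be a successor of
$z$. The tag of $t$ lies in $\{v,w\}$. It is $v$ if $z$ is a label, and
otherwise $i=l$ and $z$ satisfies $e^l_{wv}$. This is (G2b). Moreover,
\begin{equation}\tag{$*$}
\text{no $r^{i'}_{uu'}$ with $u\notin\{v,w\}$ and $u'\in\{v,w\}$ is
demanded at $t$,}
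\end{equation}
as we see from (G2c) at $f_j(z)$ for some $j\neq i'$. If $i'\neq l$, such
a proposition cannot come from $e^{i'}_{uu'}$ at a predecessor either.
That predecessor would be a label, and $t$ would have tag $u$. This is
(G2c).

Finally let $r^i_{uw}$ and $r^i_{vw}$ hold at a state $t$, where
$u\neq v$, and suppose that $i\neq l$ or that $t$ is a label. Each of the
two is demanded or comes from an $e$-proposition at a label. They are not
both demanded, since $K_i$ holds in some $\M_j$. They do not both come
from labels, since $t$ has only one tag. The mixed case contradicts
$(*)$. So $K_i$ holds at $t$, which gives (G1) and the rest of the claim.

\textbf{Claim 2} \; All assertions are true.

Positive assertions about the $p$- and $r$-propositions are true by
construction. If a label $z$ with parent $x$ asserts $E^i_{vw}$,
$D^i_{vw}$ or $e^i_{vw}$, then it needs the edge. In the first two cases
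the assertion is true because it is true at $f_{j(x)}(z)$. In the third
case $w\neq o(x)$, since $j(x)$ is suitable. So $v=o(x)$ and step 2 makes
the assertion true.

For the negative assertions it suffices to show that a positive formula
which holds at a label $z$ holds at some $f_j(z)$. This is clear for
$p_v$ and $p_v\wedge p_w$, and for formulas made of $e$-propositions.
Because of private successors, $\Box p_v$ holds only at labels which
assert it. This settles $\Box p_v$ and $\Diamond\Box p_v$. For the same
reason $\Box r^i_{vw}$ holds at $z$ only if $z$ asserts it or satisfies
$e^i_{vw}$, and then it holds at some $f_j(z)$. If $r^i_{vw}$ holds at
$z$, then it is asserted at $z$ or the previous case applies to the
parent of $z$.
\end{proof}

\begin{theorem}[No nested system for $\sf K.2$]\label{t:conf}
For each $k$ there is an ordinary sequent which is valid for $\sf K.2$
and has no analytic nested proof of degree $k$.
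\end{theorem}
\begin{proof}
By Lemma~\ref{l:count} (Counting) with $b=2$ and Lemma~\ref{l:gapc} (Gap
for $\sf K.2$), it suffices that each $j$ refutes $\Gamma_{\sf K.2}$.
Take a root with successors $x_v$. For any two distinct vertices $v,w$
let $x_v$ and $x_w$ have a successor $z_{\{v,w\}}$, and let this state
have successors $t_v$ and $t_w$. Let all $t_v$ lead to one further state
with a loop. This frame is confluent. Let $z_{\{v,w\}}$ satisfy $p_v$ and
$p_w$ and, if $\{v,w\}$ is an edge, also $e^j_{vw}$ and $e^j_{wv}$. Let
$t_v$ satisfy $g_v$ and all propositions $r^j_{uu'}$. This model is in
$\G_j$ and is a countermodel for the $j$-variant of $\Gamma_{\sf K.2}$.
\end{proof}

\begin{corollary}[The hierarchy is strict]
For strictly analytic proofs of bounded degree, each of the following
formalisms captures strictly more logics than the one before: ordinary
sequents, hypersequents, nested sequents, labelled sequents.
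\end{corollary}
\begin{proof}
There are such systems with hypersequents for $\sf S5$ \cite{Avr96}, with
nested sequents for $\sf KB$ \cite{Bru10}, and with labelled sequents for
$\sf K.2$ \cite{Neg05}. Apply Theorems~\ref{t:s5}, \ref{t:kb}
and~\ref{t:conf}.
\end{proof}

\section{Limits for Common Knowledge}\label{s:ck}

We now add the modality $\C$ and its dual $\Cd$. The formula $\C A$ holds
at a state if $A$ holds at all states reachable in one or more steps,
along arrows of any agents. We write $\Box^{\leq d}A$ for a formula
saying that $A$ holds at all states reachable in at most $d$ steps,
including the present one. We fix one of the following classes of frames:
\begin{enumerate}
\item[(a)] all frames, which gives the logic studied in \cite{AJ05,Bru10},
\item[(b)] frames in which all relations are serial,
\item[(c)] frames for one agent in which each state has exactly one
successor,
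\item[(d)] frames for $h\geq2$ agents in which all relations are
equivalence relations.
\end{enumerate}
Each class is first-order definable and closed under products. In this
section sequents may have any shape. Rules for $\C$ usually leave the set
of subformulas, so we also allow more formulas in proofs.

\begin{definition}[weakly analytic proof]
An \emph{argument} of a sequent is a formula $A$ such that $\C A$ or
$\Cd A$ is a subformula of it. A proof is \emph{weakly analytic} if each
formula in it is a subformula of the endsequent, or the negation of one,
or is built by arbitrary connectives from arguments of the endsequent and
their negations.
\end{definition}

This allows the Fischer--Ladner closure, the iterated boxes and diamonds
of the infinitary systems, and formulas such as $\C(A\imp\Box_aA)$.

\subsection{The Sequent}

Let $n=3k+1$. We call the propositions $p_1,\dots,p_n$ \emph{tokens}. Let
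$N_i$ be the disjunction of the tokens $p_{i'}$ with $|i'-i|\leq1$. The
clauses of $K_i$ are $\bar p_i\vee\Box_aN_i$, one for each agent $a$. Let
$K=K_1\wedge\dots\wedge K_n$ and $Q_i=\bar p_i\vee q$. The ordinary
sequent $\Gamma_\C$ asserts
\[
p_1,\qquad K_1,\qquad \C\hat K_1,\ \dots,\ \C\hat K_n,\qquad
\C Q_1,\ \dots,\ \C Q_n,\qquad \Cd\bar q\quad.
\]
It is valid: in a countermodel each state reachable in one or more steps
would carry a token, by induction, and would therefore satisfy $q$.

\head{The models.} Let $\G_{j,d}$ be the class of models in which the
following formulas hold everywhere:
\[
p_i\imp\Box^{\leq d}q \quad\text{for all } i,\qquad\qquad
p_i\imp\Box^{\leq d}K \quad\text{for all } i\neq j\quad.
\]
So tokens can disappear along a path, but only at index $j$, and not
within $d$ steps after any other token. These classes decrease as $d$
grows. They are projective: if $G$ is the conjunction of the formulas
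shown, substitute $p_i\wedge G\wedge\C G$ for each $p_i$. This changes
nothing on the set where $G\wedge\C G$ holds, which is closed under
successors, and it removes all tokens elsewhere.

\head{Reduced cores.} A \emph{token formula} is a subformula of some
$\Box_aN_i$. An \emph{outer formula} is built from $q$, the $Q_i$, the
$\hat K_i$ and their negations. In a weakly analytic proof of $\Gamma_\C$
each formula is, up to negation, a token formula, a constraint or an
outer formula. For the rest of this section $\Delta$ is a sequent of such
formulas which is refuted by at least four indices.

Its \emph{reduced core} is obtained from the core by replacing $Q_i$ and
$\hat K_i$ by $\top$, and their negations by $\bot$, in all outer
formulas. In a model of $\G_{j,d}$, each $j$-variant of an outer formula
is equivalent to the result. So the reduced core has a countermodel in
each $\G_{j,d}$ if $j$ refutes $\Delta$. Conversely, $l$ strongly refutes
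$\Delta$ if the reduced core has a clean countermodel in each $\G_{l,d}$.
The reduced core consists of \emph{positive} and \emph{negative token
assertions}, which assert token formulas and their negations, and of
assertions whose only proposition is $q$.

\subsection{The Gap}

We first satisfy the token assertions without breaking any constraint.
After that we let the tokens disappear at an index of our choice.

\begin{lemma}[Mixing]\label{l:mix}
The arrows and token assertions of $\Delta$ can be satisfied in a serial
model in which $K$ holds everywhere.
\end{lemma}
\begin{proof}
Let $j$ refute $\Delta$. Token formulas do not contain $\C$. So by
first-order compactness the arrows and token assertions can be satisfied
in a model in which $p_i\imp\Box^{\leq d}K$ holds everywhere, for all
$i\neq j$ and all $d$. Make $p_j$ false wherever $K\wedge\C K$ fails. At
these states there are no other tokens, and the remaining states are
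closed under successors. So now $K$ holds everywhere. All negative token
assertions are still true, and so are the positive ones which do not
mention $p_j$.

Among four refuting indices there are $j$ and $j'$ with $|j-j'|\geq3$,
and no token formula mentions both $p_j$ and $p_{j'}$. Take the product
of the two models obtained for them, and let a token hold at a pair if it
holds at one of the components. The same equivalence then holds for all
token formulas. This is clear for disjunctions, and $\Box_aN_i$ fails at
a pair exactly if both components have an $a$-successor where $N_i$
fails. So $K$ holds everywhere in the product and all token assertions
are true.

Only in case (a) can the model fail to be serial. There we add a state
which carries all tokens and is a successor of each state, including
itself, for each agent. This changes the value of no token formula.
\end{proof}

\begin{lemma}[Gap for common knowledge]\label{l:gapck}
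Each index $l$ strongly refutes $\Delta$.
\end{lemma}
\begin{proof}
Given $d$, we build a clean countermodel in $\G_{l,d}$ for the reduced
core. Let $m$ be the number of labels, $R=n+d$ and $d'=d+m(2R+1)$. Let
$\M_1$ be given by Lemma~\ref{l:mix} (Mixing), and let $\M_2$ be a
countermodel for the reduced core in some $\G_{j,d'}$.

\emph{The product.} Take the product of the two frames, with the tokens
of the first component and the value of $q$ of the second. Since $\M_1$
is serial, the second projection is a bounded morphism. So formulas whose
only proposition is $q$ have the same values as in $\M_2$. The formula
$K$ holds everywhere, and the token assertions are true as in $\M_1$. For
an assertion of $\Diamond_a\bar N_i$, note that it is true in $\M_2$ as
well, so both components have the required successor.

Call a state a \emph{source} if each of its components carries some
token. Sources satisfy $\Box^{\leq d'}q$. A label which asserts a token
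or a disjunction of tokens is a source. So is each $a$-successor of a
label which asserts $\Box_aN_i$.

\emph{Distances.} Let $X$ be the set of states named by labels. Discard
the states not reachable from $X$, and let $\delta(y)$ be the least
number of steps from $X$ to $y$. We want $\delta$ to change by at most
one along each arrow. In case (d) this holds by symmetry. In the other
cases we unravel the model outside $X$: we keep $X$ with its arrows and
replace the other states by the finite paths which start in $X$ and leave
it in their first step. The map to endpoints is a bounded morphism and
the frame stays in its class. A path is a source if its endpoint is.

Let $B$ be the set of states with $\delta\leq R$. Let $Z$ be the set of
states which can be reached from a source by a path inside $B$, possibly
of length zero. A shortest such path has at most $m(2R+1)$ states. In the
unravelled model it has at most $m$ states in $X$, followed by at most
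$R$ others. In case (d), assign to each of its states a nearest member of
$X$. Two states assigned to the same member are joined by at most $2R$
steps inside $B$, so at most $2R+1$ states of the path are assigned to
each member. It follows that all states of $Z$ satisfy $\Box^{\leq d}q$.

\emph{Moving the tokens.} For $s\geq0$ let $u(s)=\max(n-s,0)$, and let
$\rho(i,s)$ be the median of
\[
l-u(s),\qquad i,\qquad l+u(s)\quad.
\]
This number lies between $i$ and $l$. It equals $i$ for $s\leq1$ and $l$
for $s\geq n$. It changes by at most one if both $i$ and $s$ change by at
most one. We remove all tokens outside $Z$, and at each $y\in Z$ we
replace each token $p_i$ by $p_{\rho(i,\delta(y))}$.

If $y\in Z$ and $\delta(y)<R$, then all successors of $y$ are in $Z$. By
the last property of $\rho$, the formula $K$ thus still holds at all
states with $\delta<R$, and in particular at the labels. Tokens other
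than $p_l$ occur only at states with $\delta<n$, and these satisfy
$\Box^{\leq d}K$. All tokens lie in $Z$, where $\Box^{\leq d}q$ holds.
So the model is in $\G_{l,d}$.

At states with $\delta\leq1$ we have added no token, and at the sources
among them we have removed none. So the negative and the positive token
assertions remain true. The values of $q$ have not changed, so we have a
clean countermodel.
\end{proof}

\begin{theorem}[No finitary system for common knowledge]\label{t:ck}
For each of the classes (a)--(d) and each $k$ there is a valid ordinary
sequent which has no weakly analytic proof of degree $k$, whether in
ordinary sequents, hypersequents, nested sequents or labelled sequents.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:count} (Counting) with $b=3$ and Lemma~\ref{l:gapck} (Gap
for common knowledge), it suffices that each $j$ refutes $\Gamma_\C$.
Given $d$, take states $x_1,x_2,\dots$ with $x_i\to_ax_{i+1}$ for all
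agents. In case (d), join consecutive states alternately by the
equivalence relations of agents $1$ and $2$ instead, and give the other
agents the identity. Let $x_i$ carry the token $p_{\min(i,j)}$ if
$i\leq n+d+1$, and no token otherwise. Let $q$ hold at $x_i$ exactly if
$i\leq n+2d+1$. This model is in $\G_{j,d}$, and $x_1$ satisfies the
assertions of $\Gamma_\C$ once $K_j$ is replaced by $\top$.
\end{proof}

\begin{corollary}[Other fixpoint logics]
For each of $\sf PDL$, $\sf CTL$, $\sf LTL$ and the modal $\mu$-calculus,
and for each $k$, there is a valid ordinary sequent which has no proof of
degree $k$ within its Fischer--Ladner closure and the negations of that
closure.
\end{corollary}
\begin{proof}
Take one agent and the classes (a), (b), (c) and (a), respectively. Write
$\C A$ as $[a][a^*]A$, as $\mathsf{AX}\,\mathsf{AG}\,A$, as
$\mathsf{X}\,\mathsf{G}\,A$ and as $\nu x.\Box(A\wedge x)$. Up to
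negation, the closure of $\Gamma_\C$ consists of token formulas,
constraints, and formulas built from $q$, the $Q_i$ and the $\hat K_i$.
About the last kind we have used only replacement of equivalents and
invariance under bounded morphisms. The lemmas of
Section~\ref{s:method} do not depend on the modal connectives. So the
proof applies unchanged.
\end{proof}

In the $\mu$-calculus the unfolding schema has no bounded degree in
general. Within this closure, however, it is applied only to
$\nu x.\Box(A\wedge x)$ and its dual, where it has degree one. So adding
it does not help.

\section{Discussion}

We have found two different obstacles. For $\sf K.2$ and $\sf P$ the
obstacle is the tree: a nested sequent cannot record that a state has two
predecessors, and no supply of rules of bounded degree makes up for this.
For common knowledge the shape of the sequent is irrelevant. An induction
may have arbitrarily many cases which must be closed at once.

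\head{Relation to the display calculus.} In tense logic the confluence
axiom is equivalent to the primitive axiom
$\blacklozenge\Diamond p\imp\Diamond\blacklozenge p$, so $\sf K.2$ has a
cut-free display calculus \cite{Kra96}. By Theorem~\ref{t:conf}, an
analytic system of bounded degree for it needs some structure beyond
nested sequents, such as the backward modality of the display calculus or
the indices of \cite{Fit15}. Theorem~\ref{t:p} shows that such structure
can be needed even if the primitive axioms contain no backward modality.

\head{Relation to systems for fixpoint logics.} The known complete
systems each give up a hypothesis of Theorem~\ref{t:ck}. The infinitary
systems of \cite{AJ05,Bru10} have a rule with infinitely many premises.
The system of \cite{JKS07} truncates this rule at a bound which depends
on the size of the conclusion. The systems of \cite{Gai07,BL08,AGW07}
store the context inside a formula or an annotation. Cyclic systems such
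as \cite{Sti14} allow leaves to be justified by their ancestors. Our
theorem shows that some such departure is unavoidable. It says nothing
about the particular systems of \cite{AL17}, whose induction rules move
the context into a formula.

\head{Future work.} We have not treated rules with unboundedly many
premises of some regular form, rules which rewrite deeply inside
formulas, or sequents with a structural connective for $\C$ itself. The
logic $\sf P$ has three modalities, and we do not know whether there is
an example with one modality whose axioms are primitive without the
backward modality. It would also be interesting to determine exactly
which Geach logics have an analytic nested system of bounded degree.

\end{document}
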